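\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\cF}{\mathcal F}
\newcommand{\V}{\mathbb V}
\newcommand{\f}{\mathbf f}
\newcommand{\p}{\mathfrak p}
\newcommand{\m}{\mathfrak m}
\newcommand{\la}{\lambda}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\pair}[2]{\langle #1,#2^\vee\rangle}

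\begin{document}

\title[The parameters $q$ and $q^l$]
{Hecke algebras and quantum groups\\ at the parameters $q$ and $q^l$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Let $H_n^{(k)}(x)$ be the $k$-row quotient of the Iwahori--Hecke algebra of type
$A_{n-1}$, and fix an integer $l\ge2$. Goodman and Wenzl \cite[Section 3.3]{GW}
constructed a non-unital embedding
\[
H_m^{(k)}(x^l)\longrightarrow H_n^{(k)}(x),\qquad n=lm+(l-1)\tbinom k2,
\]
over a rational function field of characteristic $0$. They showed that it remains
injective when $x$ is specialized to a primitive $l$-th root of unity. On Young
diagrams the embedding corresponds to the dilation
\[
\la\longmapsto\la^{(l)}=l(\la+\rho)-\rho .
\]
They expected a version in characteristic $p$, and suggested that the embedding is
Schur--Weyl dual to a statement about quantum groups \cite[Sections 6.4, 6.5]{GW}.

In this paper we prove such a statement for every root system, and find exactly the
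coefficient rings and parameters for which it holds. Let $q$ be a unit in a
commutative ring $R$. Let $\Rep_R(q)$ be the category of modules with finitely many
weights over Lusztig's quantum group at $q$, and let $\Delta(\la)$ denote its Weyl
modules. Write $q_i=q^{d_i}$ as usual, and $\Phi_d$ for the $d$-th cyclotomic
polynomial. We call $q$ \emph{admissible} if $\Phi_d(q_i^2)$ is invertible for every
$i$ and every $d$ which is neither a divisor nor a multiple of $l$. Our main result
(Theorem \ref{main}) is the following.

\begin{quote}\emph{There is an $R$-linear equivalence of $\Rep_R(q^l)$ with a direct
summand of $\Rep_R(q)$, taking $\Delta(\la)$ to $\Delta(\la^{(l)})$ for all $\la$, if
and only if $q$ is admissible.}\end{quote}

\noindent Here $q$ need not be a root of unity, and there is no condition on $l$ or on
the characteristic. All these equivalences are specializations of a single one, defined
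over a localization of $\Z[v,v^{-1}]$. We draw three consequences.

(a) For every admissible $q$, with $x=q^2$, the Goodman--Wenzl map is defined over $R$
and is an isomorphism onto a corner $\epsilon H_n^{(k)}(x)\epsilon$ (Theorem \ref{hecke}).

(b) Over a local ring, the centralizer algebras of tensor powers of any minuscule
representation, in any type, have corresponding corner isomorphisms (Theorem \ref{minuscule}).

(c) Over a field, the decomposition numbers and tilting multiplicities at $q^l$ are
among those at $q$ (Corollary \ref{numbers}).

Several cases of the main result were known. When $q=1$ and $R$ is a field of
characteristic $l$, an equivalence is given by tensoring the Frobenius twist with the
Steinberg module \cite[II.10.5]{Ja}, \cite{An}. Lusztig's Frobenius homomorphism
\cite[Chapter 35]{Lu} plays the same role when $q^2$ is a primitive $l$-th root of
unity. These constructions require $q^{2l}=1$. For complex roots of unity in type $A$,
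different orders are compared by the runner removal theorems of James and Mathas
\cite{JM} and of Chuang and Miyachi \cite{CM}. For regular blocks in other types, at
complex roots of unity of suitable odd order, one has the geometric description of
\cite{ABG}. In positive characteristic, Elias and Losev \cite{EL} express the
multiplicities in type $A$ by $p$-Kazhdan--Lusztig polynomials. On the Hecke algebra
side, Orme\~no Bast\'ias and Ryom-Hansen \cite{OR} obtained an embedding over
$\Z_{(p)}$ for Temperley--Lieb algebras, with $x=1$ and $l=p$ an odd prime.

For general $q$ we have no Frobenius homomorphism to work with. Instead we deform the
highest weights and localize at primes of height one, following Soergel \cite{So},
Andersen, Jantzen and Soergel \cite{AJS}, and Fiebig \cite{F}. The closest model for
our argument is Losev's paper \cite{Lo} on Gaitsgory's mixed quantum group \cite{G} at
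odd complex roots of unity; see also \cite{Si} for its Steinberg block. Losev shows
that Whittaker coinvariants are fully faithful on deformed modules with Verma flags,
and obtains an equivalence by comparing images. To carry out this plan over a
localization of $\Z[v,v^{-1}]$ we need three further ingredients. The first is an
integral form depending on $l$, which lies between the mixed form and Lusztig's form
(Section 1). The second is an elementary proof that the Whittaker functional does not
vanish on singular vectors, in any characteristic (Section 3). The third is a way of
recovering Lusztig's modules from the deformed category (Section 4).

\setcounter{section}{-1}
\section{Quantum groups}

\subsection{Notation}
Fix a root datum of finite type, with weight lattice $X$, Weyl group $W$, and simple
roots $\alpha_i$ indexed by a non-empty ordered set $I$. We assume that there is
$\rho\in X$ with $\pair\rho{\alpha_i}=1$ for all $i$, as is the case for simply
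connected groups and for $GL_k$, and we fix such a $\rho$. The root lattice is written
$\Z I$, and $\mu\le\la$ means $\la-\mu\in\N I$. The letter $\beta$ denotes a positive
root. We normalize $d_\beta=(\beta,\beta)/2\in\{1,2,3\}$ to be $1$ on the short roots
of each component, and put $d_i=d_{\alpha_i}$.

Let $\cZ$ be obtained from $\Z[v,v^{-1}]$ by inverting $\Phi_d(v^{2d_i})$ for all $i$
and all $d$ with $d\nmid l$ and $l\nmid d$. Thus a ring with an admissible unit is the
same thing as a commutative $\cZ$-algebra. Put $K=\mathbb Q(v)$.

We treat the two parameters simultaneously. Throughout Sections 0--3,
\[
(u,r)\quad\text{is either}\quad(v,l)\quad\text{or}\quad(v^l,1).
\]
We write $u_\beta=u^{d_\beta}$, $u_i=u^{d_i}$, $\la^{(r)}=r(\la+\rho)-\rho$, and
\[
b=u^{2r}-1=v^{2l}-1 .
\]

\subsection{Lusztig's algebra}
Let $\f_K$ be the algebra of \cite[Chapter 1]{Lu} with parameter $u$, generators
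$\theta_i$ and bilinear form $(\ ,\ )$. The degree of a homogeneous element $y$ is
$|y|\in\N I$. Let $\f$ be the $\cZ$-form generated by the divided powers
$\theta_i^{(n)}$, and let $\f^*$ be its dual lattice. Since the coproduct preserves
$\f$, the lattice $\f^*$ is a subalgebra.

A reduced word for the longest element of $W$ gives a $\cZ$-basis of $\f$ consisting of
the ordered monomials $\prod_\beta\theta_\beta^{(c_\beta)}$. This basis is orthogonal,
and the monomial has square length
\begin{equation}\label{norm}
\prod_\beta\prod_{n=1}^{c_\beta}(1-u_\beta^{-2n})^{-1};
\end{equation}
see \cite[1.4.4, 38.2, 40.2, 41.1]{Lu}. For any $i$, the word can be chosen so that the
last root vector is $\theta_i$.

Let $D_i$ and $D_i'$ be the adjoints of left and right multiplication by $\theta_i$.
They commute, and their divided powers preserve $\f^*$. With $\theta_i^+=E_i$ and
$\theta_i^-=F_i$, one has in the quantum group \cite[1.2.13, 3.1.6]{Lu}
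\begin{equation}\label{comm}
E_iy^--y^-E_i=u_i^{-1}\bigl(\tilde K_i\,(D_iy)^--(D_i'y)^-\tilde K_i^{-1}\bigr).
\end{equation}

\subsection{Weyl modules}\label{weyl}
The objects of $\Rep_R(q)$ are the unital modules, with finitely many non-zero weight
spaces, over the modified form ${}_R\dot{\mathbf U}$ of \cite{Lu}. We use the following
standard facts.

The category $\Rep_R(q)$ is the union of the module categories of the generalized
$q$-Schur algebras $\mathbf S(\pi)$, where $\pi$ runs over the finite saturated sets of
dominant weights. These algebras commute with base change and are split
quasi-hereditary \cite[29.2]{Lu}, \cite{DS}, \cite{Do}. Their standard modules are the
Weyl modules $\Delta(\la)$, and their costandard modules are the contravariant duals
$\nabla(\la)$.

A \emph{Weyl filtration} is a finite filtration with factors $\Delta(\la)\otimes P$,
where $P$ is finitely generated projective over $R$. A \emph{good filtration} is
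defined dually, and a \emph{tilting module} has both. The finitely generated projective
$\mathbf S(\pi)$-modules are the modules $M$ with a Weyl filtration for which
$\Ext^1(M,\Delta(\la))=0$ for all $\la\in\pi$. Spaces of homomorphisms between tilting
modules are projective over $R$ and commute with base change. For these facts see
\cite[Section 4.1]{Ro}. Tensor products of Weyl modules have filtrations by Weyl modules
\cite[27.3]{Lu}, so tensor products of tilting modules are tilting.

\begin{lemma}\label{rankone}
\begin{enumerate}
\item[(a)] Let $w$ be a vector of weight $k<0$ in a module for Lusztig's form of rank one.
Suppose that $E^{(n)}w=0$ for all $n>0$ and $F^{(n)}w=0$ for all large $n$. Then $w=0$.
\item[(b)] Let $M,N\in\Rep_R(q)$, with $N$ finitely generated projective over $R$. A weight
preserving $R$-linear map $N\to M$ which commutes with all $E_i^{(n)}$ is a
homomorphism.
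\end{enumerate}
\end{lemma}

\begin{proof}
If $w$ has weight $k$ and is killed by all $E^{(a)}$, $a>0$, then
\begin{equation}\label{EF}
E^{(a)}F^{(n)}w=\begin{bmatrix}k+a-n\\a\end{bmatrix}F^{(n-a)}w ,
\end{equation}
where $F^{(j)}=0$ for $j<0$. In (a), the annihilator of $w$ therefore contains the
Gaussian binomials $\left[\begin{smallmatrix}k\\n\end{smallmatrix}\right]$ for all
large $n$. By Pascal's rule the same is true with $k+1$ in place of $k$, and so on. We
arrive at $\left[\begin{smallmatrix}-1\\n\end{smallmatrix}\right]=\pm1$.

In (b), the map is a vector $w$ of weight $0$ in $\Hom_R(N,M)$ killed by all
$E_i^{(a)}$, $a>0$. Suppose that $n>0$ is minimal with $F_i^{(n)}w\ne0$. By \eqref{EF}
this vector is killed by all $E_i^{(a)}$, $a>0$, which contradicts (a).
\end{proof}

\section{An intermediate integral form}

\subsection{Cyclotomic factors}
For $n\in\Z$ put $b_{\beta,n}=u^{2\gcd(d_\beta n,\,r)}-1$. This is the greatest common
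divisor of $u_\beta^{2n}-1$ and $b$. It depends only on $\pm n$ modulo $r$, and equals
$b$ if $r\mid n$. The construction of the equivalence uses admissibility only through
the next lemma.

\begin{lemma}\label{unit}
If $r\nmid n$, then $(u_\beta^{2n}-1)/b_{\beta,n}$ is a unit of $\cZ$.
\end{lemma}

\begin{proof}
We have $(u,r)=(v,l)$. Up to a unit, the quotient is the product of the $\Phi_d(v^2)$
with $d\mid d_\beta n$ and $d\nmid l$. If $l\nmid d$, this factor is invertible, since
$d_i=1$ for some $i$.

Suppose that $l\mid d$. Then $d\nmid n$, so $d_\beta$ is prime and $d=d_\beta d'$ with
$d'\mid n$. In particular $l\nmid d'$. If $d'$ divided $l$, then
$d'\mid l\mid d_\beta d'$ would force $l=d'$ or $l=d$, and both are excluded. Hence
$\Phi_{d'}(v^{2d_\beta})$ is invertible, and so is its divisor $\Phi_d(v^2)$.
\end{proof}

\subsection{The negative part}
\begin{definition}
Let $A$ be the subalgebra $\f\cap\f^*[b^{-1}]$ of $\f_K$. Put
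\[
\gamma_\beta(c)=\prod_{n=1}^c\frac{u_\beta^{2n}-1}{b_{\beta,n}},\qquad
G_i=\gamma_{\alpha_i}(r)\,\theta_i^{(r)} .
\]
\end{definition}

The polynomials $u_\beta^{2n}-1$ are square-free, so $\gamma_\beta(c)$ is the part of
$\prod_{n\le c}(u_\beta^{2n}-1)$ prime to $b$. By \eqref{norm}, the algebra $A$ has the
basis
\begin{equation}\label{basis}
\prod_\beta\gamma_\beta(c_\beta)\,\theta_\beta^{(c_\beta)} .
\end{equation}
After localization at a prime $\p$ of height one, $A$ agrees with $\f$ if $b\in\p$, and
with $\f^*$ if $b\notin\p$. By Lemma \ref{unit},
\begin{equation}\label{gamma}
\gamma_\beta(c)=\text{unit}\cdot\prod_{k=1}^{\lfloor c/r\rfloor}\frac{v^{2ld_\beta k}-1}{b}.
\end{equation}

\begin{lemma}\label{Aprop}
\begin{enumerate}
\item[(a)] Left and right multiplication by $G_i$ on $A$ are injective with free cokernel.
\item[(b)] $\theta_i^{(n)}A\subseteq\sum_jA\,\theta_i^{(j)}$ for all $n$.
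\end{enumerate}
\end{lemma}

\begin{proof}
(a) Up to a power of $u$, the product $\gamma_{\alpha_i}(c)\theta_i^{(c)}\cdot G_i$ is
$\gamma_{\alpha_i}(c+r)\theta_i^{(c+r)}$ multiplied by
$\prod_{n=c+1}^{c+r}b_{\alpha_i,n}\big/\prod_{n=1}^rb_{\alpha_i,n}$. This ratio is $1$
by periodicity. For right multiplication, use a basis \eqref{basis} in which $\theta_i$
comes last. For left multiplication, apply the anti-automorphism fixing the
$\theta_j$; it preserves $\f$ and the form, hence $A$.

(b) Put $\ad(y)=\theta_iy-u^{(\alpha_i,|y|)}y\theta_i$, so that
$\theta_i\,yy'=\ad(y)\,y'+u^{(\alpha_i,|y|)}y\,\theta_iy'$. The two terms define
operators on $\f_K\otimes\f_K$ which commute up to the factor $u_i^2$. The quantum
binomial theorem gives
\[
\theta_i^{(n)}y=\sum_{j=0}^nu^{n_j}\ad^{(j)}(y)\,\theta_i^{(n-j)}
\]
for certain integers $n_j$, where $\ad^{(j)}$ is the divided power. By induction on
$n$, this shows that $\ad^{(n)}$ preserves $\f$.

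On degree $\nu$ the adjoint of $\ad$ is $D_i-u^{(\alpha_i,\nu)}D_i'$. By \eqref{comm},
this is a power of $u$ times the action of $E_i$ on the Verma module $\f_K$ of highest
weight $0$. The $E_i^{(n)}$ preserve the lattice $\f$ in that module, so $\ad^{(n)}$
preserves $\f^*$. Hence it preserves $A$.
\end{proof}

\subsection{The Whittaker functional}
For $y\in\f_K$ of degree $\nu=\sum\nu_i\alpha_i$, put
$\psi_0(y)=(y,\prod_i\theta_i^{(\nu_i)})$, the product being taken in the order of $I$.
The component of bidegree $(\nu',\nu'')$ in the coproduct of
$\prod\theta_i^{(\nu_i)}$ is
$u^{c(\nu',\nu'')}\prod\theta_i^{(\nu_i')}\otimes\prod\theta_i^{(\nu_i'')}$, where $c$
is the bilinear form
\[
c(\nu',\nu'')=\sum_id_i\nu_i'\nu_i''+\sum_{i<j}(\alpha_i,\alpha_j)\nu_i''\nu_j' .
\]
Therefore
\begin{equation}\label{mult}
\psi_0(yy')=u^{c(|y|,|y'|)}\psi_0(y)\psi_0(y').
\end{equation}
This is a version of Sevostyanov's twisted character \cite{Se}. For $y$ of degree
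$\nu\in r\N I$ put
\[
\psi(y)=\psi_0(y)\prod_i\psi_0(G_i)^{-\nu_i/r}.
\]
Then $\psi(1)=\psi(G_i)=1$, and $\psi$ also satisfies \eqref{mult}.

\begin{lemma}
$\psi(A_\nu)\subseteq\cZ$ for $\nu\in r\N I$.
\end{lemma}

\begin{proof}
It suffices to check this at each prime $\p$ of height one of $\cZ$. Up to a unit,
$\psi_0(G_i)^{-1}=\prod_{n=1}^rb_{\alpha_i,n}$. If $b\notin\p$, the claim follows from
$A_\p=\f^*_\p$.

If $b\in\p$, then $A_\p=\f_\p$ is spanned by monomials in the $\theta_i^{(n)}$. Let
$o_i$ be the order of $u_i^2$ modulo $\p$; it divides $r$. The valuation of
$\psi_0(\theta_i^{(n)})$ is $-\lfloor n/o_i\rfloor$, and that of $\psi_0(G_i)$ is
$-r/o_i$. By \eqref{mult}, the value of $\psi_0$ on a monomial of degree $\nu$ has
valuation at least $-\sum\nu_i/o_i$, as required.
\end{proof}

\subsection{The deformed algebra}
Let $S$ be the localization of the polynomial ring $\cZ[\xi_i:i\in I]$ at the
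polynomials with constant term $1$. It is a Noetherian factorial domain, and each of
its maximal ideals contains all the $\xi_i$. Let $Q$ be its field of fractions. Put
\[
\tau_i=1+b\,\xi_i,\qquad \tau^\beta=\prod\tau_i^{\beta_i}\quad\text{for }\beta=\sum\beta_i\alpha_i .
\]
These data do not depend on the choice of $(u,r)$.

Consider the modified quantum group in which $\tilde K_i$ acts on the idempotent
$1_\mu$, $\mu\in X$, by $\tau_i^{1/2}u_i^{\pair\mu{\alpha_i}}$. Rename
$\tau_i^{1/2}E_i$ as $E_i$. The commutation relation becomes
\[
(E_iF_j-F_jE_i)1_\mu=\delta_{ij}\,
\frac{\tau_iu_i^{\pair\mu{\alpha_i}}-u_i^{-\pair\mu{\alpha_i}}}{u_i-u_i^{-1}}\,1_\mu ,
\]
and we obtain an algebra over $Q$ with the usual triangular decomposition. Let $\cU$ be
the $S$-span of the elements $y^-z^+1_\mu$ with $y\in A$, $z\in\f$ and $\mu\in X$.

\begin{lemma}
$\cU$ is a subalgebra.
\end{lemma}

\begin{proof}
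We must show that $\cU$ is stable under left multiplication by $E_i^{(n)}$. As $\cU$ is
free over $S$, we may localize at a prime $\p$ of height one.

Suppose that $b\notin\p$, so that $A$ may be replaced by $\f^*$. By \eqref{comm},
$E_i=X_1+X_2+X_3$, where the three operators send $y^-z^+1_\mu$ to
\[
\tau_iu_i^{\pair{\mu+|z|-|y|}{\alpha_i}+1}(D_iy)^-z^+1_\mu,\qquad
y^-(\theta_iz)^+1_\mu,\qquad
-u_i^{-\pair{\mu+|z|}{\alpha_i}-1}(D_i'y)^-z^+1_\mu .
\]
One has $X_aX_c=u_i^2X_cX_a$ for $a<c$, and the divided powers of each $X_a$ preserve
$\cU_\p$. The quantum multinomial theorem gives the claim.

Suppose that $b\in\p$. Then $\p$ is generated by a cyclotomic polynomial in $v$, and
$A$ may be replaced by $\f$. Up to powers of $u$, the coefficients in the formula for
commuting $E_i^{(n)}$ past $F_i^{(n')}$ have the form
\[
\prod_{j=1}^t\frac{\tau_iu_i^{2(a-j)}-1}{u_i^{2j}-1},\qquad a\in\Z .
\]
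If $u_i^2$ has order $o_i$ modulo $\p$, the denominator has valuation
$\lfloor t/o_i\rfloor$. Since $\tau_i\equiv1$ modulo $\p$, at least
$\lfloor t/o_i\rfloor$ factors of the numerator lie in $\p$.
\end{proof}

\section{Verma modules}

\subsection{Verma flags and projective modules}
Let $\cO$ be the category of $\cU$-modules $M=\bigoplus_\mu M_\mu$, where
$M_\mu=1_\mu M$, whose weights lie in a finite union of cones $\la-\N I$. We do not
require finite generation. Let $\cO^{\le\la}$ consist of the modules with weights in
$\la-\N I$.

A weight vector is \emph{singular} if it is killed by all $E_i^{(n)}$, $n>0$. The Verma
module $M(\la)$ is freely generated by a singular vector of weight $\la$; we identify
it with $A\otimes S$. A \emph{Verma flag} is a finite filtration whose factors are
Verma modules. For weight reasons, $\Ext^1(M(\mu),M(\la))=0$ unless $\mu<\la$.

\begin{lemma}\label{proj}
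The category $\cO^{\le\la}$ is generated by finitely generated projective modules with
Verma flags. A module $N\in\cO^{\le\la}$ with a Verma flag is projective if and only if
$\Ext^1(N,M(\mu))=0$ for all $\mu\le\la$.
\end{lemma}

\begin{proof}
For $\mu\le\la$, let $P_\mu$ be the quotient of $\cU1_\mu$ by the submodule generated
by the $z^+1_\mu$ with $\mu+|z|\not\le\la$. It represents the exact functor
$M\mapsto M_\mu$. Filtering by the degree of $z$ gives a Verma flag with top factor
$M(\mu)$. By the horseshoe lemma, any $N$ with a Verma flag is a quotient of a finite
sum of the $P_\mu$ by a submodule with a Verma flag. Under the stated condition this
presentation splits.
\end{proof}

\subsection{The determinant}
The \emph{Shapovalov pairing} of $z\in\f_\nu$ with $w\in M(\la)_{\la-\nu}$ is
$z^+w\in M(\la)_\la=S$. Let $P(\nu)$ be Kostant's partition function, and put
\[
\delta_{\beta,n}(\la)=\frac{\tau^\beta u_\beta^{2(\pair{\la+\rho}\beta-n)}-1}{b_{\beta,n}}\in Q .
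\]

\begin{lemma}\label{det}
Up to a unit of $S$, the determinant of the pairing in degree $\nu$ is
\[
\prod_\beta\prod_{n\ge1}\delta_{\beta,n}(\la)^{P(\nu-n\beta)} .
\]
\end{lemma}

\begin{proof}
First use the lattice $\f^*$ in place of $A$. The determinant is a polynomial in the
$\tau_i$. By the formula of De Concini and Kac \cite[Proposition 1.9]{DK}, it is the
corresponding product of the numerators of the $\delta_{\beta,n}(\la)$, up to an element
of $K^\times$ and a monomial in the $\tau_i$. If we set all $\tau_i=0$, then $E_i$ acts
by a unit multiple of $D_i'$, and the pairing becomes a unit multiple of the perfect
pairing of $\f$ with $\f^*$. So the undetermined factor is a unit of $\cZ$.

Up to units, the basis \eqref{basis} is obtained from the dual basis of $\f^*$ by
dividing by $b_{\beta,n}$ each monomial with $c_\beta\ge n$. There are $P(\nu-n\beta)$
such monomials of degree $\nu$.
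\end{proof}

In particular $M(\la)\otimes Q$ is simple. If $N$ has a Verma flag, then $N\otimes Q$
is a direct sum of such modules. Indeed, let $\la$ be a maximal weight of $N$. By
non-degeneracy, $\{w:1_\la\,\cU w=0\}$ is a complement to the submodule
$M(\la)\otimes N_\la\otimes Q$, and we may use induction.

It follows that if $N$ has a Verma flag and $N_\la=0$, then an extension of $N$ by
$M(\la)^a$ splits uniquely over $Q$. It is therefore of the form
\begin{equation}\label{graph}
\{(w,w')\in(M(\la)^a\otimes Q)\oplus N:\ w\equiv\eta(w')\bmod M(\la)^a\}
\end{equation}
for a unique homomorphism $\eta:N\to M(\la)^a\otimes Q/S$. Thus
\begin{equation}\label{ext}
\Ext^1(N,M(\la))=\Hom(N,M(\la)\otimes Q/S).
\end{equation}
The same holds over any localization $S_\p$.

\subsection{Critical weights}
From now on we fix a coset $\Lambda$ of $\Z I$ in $X$. We call the elements of
\[
\Gamma=\Lambda^{(r)}=\{\la^{(r)}:\la\in\Lambda\}
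\]
\emph{critical}. They form a coset of $r\Z I$. For $k\in\Z$ put
\[
h_{\beta,k}=(\tau^\beta v^{2ld_\beta k}-1)/b\in S .
\]
These elements do not depend on $(u,r)$.

\begin{lemma}\label{labels}
\begin{enumerate}
\item[(a)] $\delta_{\beta,rn}(\la^{(r)})=h_{\beta,k}$, where $k=\pair{\la+\rho}\beta-n$.
\item[(b)] If $r\nmid n$, and if $\la$ or $\la-n\beta$ is critical, then
$\delta_{\beta,n}(\la)$ is a unit of $S$.
\item[(c)] Each $h_{\beta,k}$ is a unit or a prime of $S$, and any two are coprime.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is immediate. In (b), the integer $\pair{\la+\rho}\beta-n$ is congruent to
$\pm n$ modulo $r$. Hence $\delta_{\beta,n}(\la)$ is a polynomial in the $\xi_i$ over
$\cZ$, and its constant term is a unit by Lemma \ref{unit}.

For (c), note that the coordinates $\beta_i$ of a root are relatively prime. So the
$h_{\beta,k}$ are irreducible and pairwise non-proportional in $K[\xi]=K[\tau]$. They
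are primitive over $\cZ$, since the coefficient of $\xi_i$ is
$\beta_iv^{2ld_\beta k}$. Now apply Gauss's lemma.
\end{proof}

Let $\p$ be a prime of height one of $S$, with residue field $\kappa(\p)$. Put
\[
J_\p(\la)=\{w\in M(\la)\otimes Q/S_\p:\ 1_\la\,\cU w=0\}.
\]
This submodule is the kernel of the Shapovalov pairing with coefficients in $Q/S_\p$.
Its $\p$-torsion is the radical of $M(\la)\otimes\kappa(\p)$. If characters are formed
with lengths over $S_\p$, then Lemma \ref{det} gives
\begin{equation}\label{sum}
\ch J_\p(\la)=\sum_{\beta}\sum_{n\ge1}\operatorname{val}_\p(\delta_{\beta,n}(\la))\,
\ch\bigl(M(\la-n\beta)\otimes\kappa(\p)\bigr).
\end{equation}
If $N_\la=0$, every homomorphism $N\to M(\la)\otimes Q/S_\p$ has its image in
$J_\p(\la)$. Recall also that $Q/S$ embeds in $\bigoplus_\p Q/S_\p$.

\begin{proposition}\label{blocks}
There is a decomposition $\cO=\cO_\Gamma\oplus\cO_\Gamma^\perp$ such that $M(\la)$ lies
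in the first summand if $\la$ is critical, and in the second otherwise. In particular,
if $\la$ is critical and $C$ is any $S$-module, then all non-zero singular vectors of
$M(\la)\otimes C$ have critical weights.
\end{proposition}

\begin{proof}
We argue as in \cite{KK}. Suppose that $J_\p(\la)$ has a simple subquotient of highest
weight $\mu$. By \eqref{sum} and the independence of simple characters, this simple
module occurs in some $M(\la-n\beta)\otimes\kappa(\p)$ with
$\operatorname{val}_\p(\delta_{\beta,n}(\la))\ne0$. By Lemma \ref{labels}(b), the weights
$\la$ and $\la-n\beta$ are both critical or both non-critical. Either $\mu=\la-n\beta$,
or the simple module occurs in $J_\p(\la-n\beta)$. By induction on the height of
$\la-\mu$, the weight $\mu$ is critical if and only if $\la$ is.

Now \eqref{ext} shows that there are no extensions, in either direction, between
critical and non-critical Verma modules. There are no homomorphisms either, as one sees
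over $Q$. So the projective generators of Lemma \ref{proj} split into critical and
non-critical parts, with no homomorphisms between the two families. This decomposes
each $\cO^{\le\la}$, compatibly as $\la$ grows.
\end{proof}

Let $\cF_\Gamma$ be the category of modules with a Verma flag whose factors have
critical highest weights.

\subsection{Primes of height one}
We call $\mu<\la$ in $\Lambda$ a \emph{$\p$-pair} if $\p=(h_{\beta,k})$ for some
$\beta$ and $k$, and the reflection in the hyperplane $\pair{\,\cdot\,}\beta=k$
interchanges $\mu+\rho$ and $\la+\rho$. Since $\p$ determines $(\beta,k)$, distinct
$\p$-pairs are disjoint. This notion does not depend on $(u,r)$.

\begin{lemma}\label{subgeneric}
Let $\la\in\Lambda$. If $\mu<\la$ is a $\p$-pair, then
$J_\p(\la^{(r)})\cong M(\mu^{(r)})\otimes\kappa(\p)$, and this module is simple. If
there is no such $\mu$, then $J_\p(\la^{(r)})=0$.
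\end{lemma}

\begin{proof}
By Lemma \ref{labels}, the sum \eqref{sum} for $\la^{(r)}$ is zero in the second case.
In the first case it is the character of $M(\mu^{(r)})\otimes\kappa(\p)$. That module
is simple, because the second case applies to $\mu$. A module with the character of a
simple module is isomorphic to it.
\end{proof}

\section{Singular vectors and Whittaker coinvariants}

In this section we describe $\cF_\Gamma$ in terms which do not involve $(u,r)$.

\subsection{Singular vectors}
Fix a maximal ideal of $S$. It is generated by the $\xi_i$ and a maximal ideal $\m$ of
$\cZ$. Put $\kappa=\cZ/\m$ and $A_\kappa=A\otimes\kappa$. We say that a homogeneous
$y\in A_\kappa$ is \emph{singular for $\la$} if it is a singular vector of
$M(\la)\otimes\kappa$.

Let $p_i$ be the least positive integer $k$ with $(v^{2ld_ik}-1)/b\in\m$, or $\infty$
if there is none. If one $p_i$ is finite then all are, since $v^{2ld_ik}-1$ divides
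$v^{2ld_jd_ik}-1$. Congruence modulo $\infty$ means equality.

\begin{lemma}\label{step}
Let $\la$ be critical, with $\pair{\la+\rho}{\alpha_i}=ra$. Let $s$ be an integer with
$1\le s\le p_i$ and $s\equiv a\bmod p_i$.
\begin{enumerate}
\item[(a)] $G_i^s$ is singular for $\la$.
\item[(b)] If $y$ is singular for $\la$ and $\pair{|y|}{\alpha_i}\ge rs$, then
$y=y'G_i^s$, where $y'$ is singular for $\la-rs\alpha_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Define $S\to\cZ_\m$ by $\xi_i\mapsto(v^{2ld_i(s-a)}-1)/b$ and $\xi_j\mapsto0$ for
$j\ne i$. These values lie in $\m$, so the map is well defined and lifts $S\to\kappa$.
It sends $\tau_i$ to $u_i^{2r(s-a)}$. On $M(\la)\otimes_S\cZ_\m=A_\m$, the operators
$u_i^{-r(s-a)}E_i$ and $F_i$ therefore satisfy the undeformed relations of rank one,
with an element of degree $\nu$ having weight $rs-1-\pair\nu{\alpha_i}$. Hence
$\theta_i^{rs}$ is singular over $K$, and so is its multiple $G_i^s$. This proves (a).

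By Lemma \ref{Aprop}(a), the quotient $\Pi=A_\m/A_\m G_i^s$ is free. It is thus a lattice
in $\f_K/\f_K\theta_i^{rs}$, on which $F_i$ is locally nilpotent by the Serre relations.
For $j<rs$ we have $\theta_i^{(j)}\in A_\m$, by \eqref{gamma} and $s\le p_i$. For
$j\ge rs$ the image of $\theta_i^{(j)}$ is zero. Lemma \ref{Aprop}(b) now shows that
$\Pi$ is stable under all $F_i^{(n)}$.

The image of $y$ in $\Pi\otimes\kappa$ is singular and has negative weight, so it
vanishes by Lemma \ref{rankone}(a). Thus $y=y'G_i^s$. Finally $y'$ is singular, because
right multiplication by $G_i^s$ is an injective homomorphism
$M(\la-rs\alpha_i)\otimes\kappa\to M(\la)\otimes\kappa$.
\end{proof}

\begin{proposition}\label{nonvanishing}
If $\la$ is critical and $y\ne0$ is singular for $\la$, then $|y|\in r\N I$ and
$\psi(y)\ne0$ in $\kappa$.
\end{proposition}

\begin{proof}
By Proposition \ref{blocks} we have $|y|=r\nu$ with $\nu\in\N I$. Multiplication by
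$G_i$ on either side is injective on $A_\kappa$, and changes $\psi$ only by a unit.

Suppose first that the $p_i$ are finite. We use induction on the height of $\nu$, for
all critical $\la$ at once. The case $\nu=0$ is clear. Otherwise $(\nu,\nu)>0$, so
there is an $i$ with $t=\pair\nu{\alpha_i}>0$. Choose $s$ as in Lemma \ref{step}. If
$t\ge s$, then $y=y'G_i^s$ and the induction hypothesis applies to $y'$.

If $t<s$, apply Lemma \ref{step}(a) to the weight $\la-r\nu$ and the integer $s-t$. It
shows that $G_i^{s-t}y$ is singular for $\la$. The pairing of its degree with
$\alpha_i^\vee$ is $r(2s-t)\ge rs$. By Lemma \ref{step}(b),
\[
G_i^{s-t}\,y=y'\,G_i^s ,
\]
where $y'$ is non-zero and singular for a critical weight. Its degree is
$r(\nu-t\alpha_i)$. By induction $\psi(y')\ne0$, and so $\psi(y)\ne0$.

Suppose now that the $p_i$ are infinite, and let $\mu=\la-r\nu$. If
$\pair{\mu+\rho}{\alpha_i}=rs>0$, replace $y$ by the singular vector $G_i^sy$. This
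applies the $i$-th simple reflection to $\mu+\rho$. So we may assume that $\mu+\rho$ is
antidominant. If now $\pair{\la+\rho}{\alpha_i}=rs>0$, Lemma \ref{step}(b) allows us to
remove a factor $G_i^s$ on the right. This reflects $\la+\rho$ and leaves $\mu$
unchanged. So we may assume that $\la+\rho$ is antidominant too. Then the factors in
Lemma \ref{det} are units or elements $h_{\beta,k}$ with $k<0$. These are non-zero in
$\kappa$. The Shapovalov pairing is thus non-degenerate, and $y$ is a scalar.
\end{proof}

\subsection{Whittaker coinvariants}
Fix $\la_0\in\Gamma$. For $M\in\cO$, let $\V M$ be the quotient of the $S$-module
$\bigoplus_{\mu\in\Gamma}M_\mu$ by the relations
\[
y^-w=u^{-c(\nu,\,\mu-\la_0)}\psi(y)\,w\qquad(w\in M_\mu,\ y\in A_\nu,\ \nu\in r\N I).
\]
The functor $\V$ commutes with tensoring by $S$-modules. If $\la$ is critical, then by
\eqref{mult} the map $y\mapsto u^{-c(|y|,\la-\la_0)}\psi(y)$ identifies $\V M(\la)$
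with $S$. Short exact sequences in $\cF_\Gamma$ split as sequences of graded
$A\otimes S$-modules, so $\V$ takes them to split exact sequences.

\begin{lemma}\label{faithful}
Let $N\in\cF_\Gamma$, let $C$ be an $S$-module, and let $\eta:M\to N\otimes C$ be a
morphism in $\cO$. If $\V\eta=0$, then $\eta=0$.
\end{lemma}

\begin{proof}
By induction along a Verma flag we may take $N=M(\la)$. For critical $\mu$, consider
the map
\[
M(\la)_\mu\longrightarrow\V M(\la)\oplus\bigoplus_{i,\,n>0}M(\la)_{\mu+n\alpha_i}
\]
given by the projection and the $E_i^{(n)}$. It is a map of free $S$-modules of finite
rank. By Proposition \ref{nonvanishing} it is injective modulo every maximal ideal. So
it is split injective, and remains injective after tensoring with $C$.

If $\eta\ne0$, its image contains a non-zero singular vector. The weight of this vector
is critical, by Proposition \ref{blocks}. Hence its class in $\V(M(\la)\otimes C)$ is
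non-zero.
\end{proof}

\subsection{Graded lattices}
A \emph{graded lattice} is a free $S$-module $L$ of finite rank together with a
decomposition $L\otimes Q=\bigoplus_{\la\in\Lambda}L^\la$. Morphisms are $S$-linear maps
which respect the decompositions. For $M\in\cF_\Gamma$ we make $\V M$ a graded lattice:
its component $(\V M)^\la$ is obtained by applying $\V$ to the isotypic component of
$M(\la^{(r)})\otimes Q$ in $M\otimes Q$.

\begin{proposition}\label{lattices}
The functor $\V$ from $\cF_\Gamma$ to graded lattices is fully faithful. Its essential
image is the same for the two choices of $(u,r)$, and so is the class of sequences
which come from short exact sequences.
\end{proposition}

\begin{proof}
\emph{Full faithfulness.} Over $Q$ the functor is fully faithful, by semisimplicity. So
a morphism $\V M\to\V N$ comes from a unique homomorphism $M\to N\otimes Q$. The induced
map $M\to N\otimes Q/S$ is killed by $\V$, and is zero by Lemma \ref{faithful}.

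\emph{The image.} Fix a total order $\preceq$ on the group $X$ in which the positive
roots are positive. Verma flags can be arranged with the larger highest weights at the
bottom. Thus every object of $\cF_\Gamma$ is built from $0$ by steps of the following
kind: given $N$ with factors $M(\sigma^{(r)})$, all $\sigma\prec\la$, form an extension
\eqref{graph} of $N$ by $M(\la^{(r)})^a$. Put $L=\V N$. Then $\V$ takes this extension
to
\[
\{(w,w')\in Q^a\oplus L:\ w\equiv\V\eta(w')\bmod S^a\},
\]
with $Q^a$ in degree $\la$. By induction it is enough to describe the maps
$\V\eta:L\to Q/S$, for $\eta:N\to M(\la^{(r)})\otimes Q/S$, in terms of $L$ and $\la$
alone.

For a prime $\p$ of height one, define $\mathcal E_\p\subseteq\Hom_S(L,Q/S_\p)$ as
follows. If $\mu<\la$ is a $\p$-pair, it consists of the maps which are killed by $\p$
and vanish on $L\cap\bigoplus_{\sigma\ne\mu}L^\sigma$. If there is no such pair, it is
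zero. We claim that $\V$ induces a bijection
\begin{equation}\label{local}
\Hom(N,M(\la^{(r)})\otimes Q/S_\p)=\Hom(N,J_\p(\la^{(r)}))\longrightarrow\mathcal E_\p .
\end{equation}
If there is no pair, both sides vanish by Lemma \ref{subgeneric}. Let $\mu<\la$ be a
$\p$-pair. By \eqref{ext} and Lemma \ref{subgeneric}, the module $M(\mu^{(r)})_\p$ has
no extensions in either direction with any Verma factor of $N_\p$. So
$N_\p=M(\mu^{(r)})_\p^{\,t}\oplus N'$, where $M(\mu^{(r)})$ does not occur in $N'$. There
are no homomorphisms from $N'$ to the simple module $J_\p(\la^{(r)})$. Hence the map
\eqref{local} is well defined, and both of its sides have dimension $t$ over
$\kappa(\p)$. It is injective by Lemma \ref{faithful}, which proves the claim.

We deduce that $\phi:L\to Q/S$ has the form $\V\eta$ if and only if its image $\phi_\p$
lies in $\mathcal E_\p$ for every $\p$. Necessity is clear. Conversely, almost all
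$\phi_\p$ vanish, so \eqref{local} gives a homomorphism
\[
\eta:N\longrightarrow M(\la^{(r)})\otimes C,\qquad C=\bigoplus_\p Q/S_\p,
\]
with $\V\eta=\phi$. Its composite with the projection to
$M(\la^{(r)})\otimes\bigl(C/(Q/S)\bigr)$ is killed by $\V$, hence is zero by Lemma
\ref{faithful}. So $\eta$ has values in $M(\la^{(r)})\otimes Q/S$. Since the sets
$\mathcal E_\p$ do not depend on $(u,r)$, neither does the image of $\V$.

\emph{Exact sequences.} For $M\in\cF_\Gamma$, let $M_{\succeq\la}$ be the submodule
formed by the Verma factors $M(\sigma^{(r)})$ with $\sigma\succeq\la$. It is generated by
the vectors of weight $\succeq\la^{(r)}$. It is also the intersection of $M$ with the
corresponding isotypic components of $M\otimes Q$. The first description shows that
$M\mapsto M_{\succeq\la}$ preserves surjections, and the second that it preserves
kernels. Its image under $\V$ is $\V M\cap\bigoplus_{\sigma\succeq\la}(\V M)^\sigma$. If
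$\operatorname{gr}_\la\V M$ denotes the factor of this filtration in degree $\la$, then
naturally
\[
M_{\succeq\la}/M_{\succ\la}\cong M(\la^{(r)})\otimes\operatorname{gr}_\la\V M .
\]
So a complex $0\to M'\to M\to M''\to0$ in $\cF_\Gamma$ is exact if and only if it becomes
exact under every $\operatorname{gr}_\la\V$. This is a condition on graded lattices.
\end{proof}

\section{The equivalence}

We now distinguish the two parameters. Categories attached to $(v^l,1)$ carry a prime,
and those attached to $(v,l)$ do not. We write $\Gamma=\Lambda^{(l)}$.

\subsection{The deformed categories}
\begin{proposition}\label{Oequiv}
There is an $S$-linear equivalence $\cO'_\Lambda\to\cO_\Gamma$ which takes $M(\la)$ to
$M(\la^{(l)})$.
\end{proposition}

\begin{proof}
Proposition \ref{lattices} gives an equivalence of exact categories
$\cF'_\Lambda\to\cF_\Gamma$ with this effect on Verma modules. For $\la,\mu\in\Lambda$
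we have $\mu\le\la$ if and only if $\mu^{(l)}\le\la^{(l)}$. By Lemma \ref{proj}, the
equivalence matches the projective objects with Verma flags of
$(\cO'_\Lambda)^{\le\la}$ and of $\cO_\Gamma^{\le\la^{(l)}}$. Each of these two
categories is the category of $S$-linear contravariant functors on those projective
objects. So we obtain an equivalence between them which extends the given one on
modules with Verma flags. Such an extension preserves cokernels and direct sums, and
is therefore unique up to unique isomorphism. Hence the extensions are compatible as
$\la$ grows, and we pass to the union.
\end{proof}

\subsection{Modules with good filtrations}
For either value of $u$, a module in $\Rep_\cZ(u)$ becomes an object of the
corresponding deformed category if the $\xi_i$ act by zero, since $A\subseteq\f$. For
dominant $\la$, let $L_K(\la)$ be the simple module of highest weight $\la$ over $K$.

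\begin{lemma}\label{good}
\begin{enumerate}
\item[(a)] The modules in $\Rep_\cZ(u)$ which are finitely generated projective over $\cZ$
form a full subcategory of the deformed category. It is closed under those extensions
on which the $\xi_i$ act by zero.
\item[(b)] Let $\la$ be dominant, and let $\varpi:M(\la)\to L_K(\la)$ be a non-zero
homomorphism. Then $\nabla(\la)$ is isomorphic to the largest subobject $N$ of
$L_K(\la)$ with $\Hom(M(\la),N)=\cZ\varpi$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Fullness holds because $A\otimes K=\f_K$. Let $E$ be an extension of $N$ by $M$ as
in the statement. Then $E\otimes K$ is a finite dimensional weight module for the
quantum group over $K$, so it splits as $(M\oplus N)\otimes K$. As in \eqref{graph},
$E$ is the inverse image of the graph of a weight preserving map
$\eta:N\to M\otimes K/\cZ$. Since $E$ is stable under the $E_i^{(n)}$, the map $\eta$
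commutes with them. By Lemma \ref{rankone}(b) it commutes with the $F_i^{(n)}$, so $E$
is stable under these too.

(b) The condition says that $N_\la=\cZ w$, where $w=\varpi(1)$. The largest such $N$
consists of the vectors $w'$ with $(\f^+w')_\la\subseteq\cZ w$. This is the lattice dual
to $\Delta(\la)=\f^-w$ under the contravariant form.
\end{proof}

\subsection{The main theorem}
\begin{theorem}\label{main}
Let $q$ be a unit in a commutative ring $R$. The following are equivalent.
\begin{enumerate}
\item[(1)] $\Phi_d(q^{2d_i})$ is invertible in $R$ for all $i$ and all $d$ with $d\nmid l$
and $l\nmid d$.
\item[(2)] There is an $R$-linear equivalence $\Theta$ of $\Rep_R(q^l)$ with a direct summand
of $\Rep_R(q)$, such that $\Theta\Delta(\la)\cong\Delta(l\la+(l-1)\rho)$ for all
dominant $\la$.
\end{enumerate}
If these conditions hold, $\Theta$ can be obtained by base change from $\cZ$. It then
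takes $\nabla(\la)$ to $\nabla(\la^{(l)})$, and tilting modules to tilting modules.
\end{theorem}

\begin{proof}
(1) $\Rightarrow$ (2). We first take $R=\cZ$ and $q=v$, and fix a coset $\Lambda$. Note
that $\la$ is dominant if and only if $\la^{(l)}$ is.

The equivalence of Proposition \ref{Oequiv} is $S$-linear. So it takes
$M(\la)\otimes_SK$ to $M(\la^{(l)})\otimes_SK$, where $\xi_i\mapsto0$, and hence takes
the simple quotient $L_K(\la)$ to $L_K(\la^{(l)})$. By Lemma \ref{good}(b) it takes
$\nabla(\la)$ to $\nabla(\la^{(l)})$. By Lemma \ref{good}(a) it restricts to an
equivalence between the exact categories of modules with good filtrations whose highest
weights lie in $\Lambda$ and in $\Gamma$, respectively. Moreover $\nabla(\mu)$ is a
subquotient of $M(\mu)\otimes_SK$, so it lies in $\cO_\Gamma$ or $\cO_\Gamma^\perp$
according as $\mu\in\Gamma$ or not. Thus every module with a good filtration in
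$\Rep_\cZ(v)$ splits canonically into a critical and a non-critical part.

Now apply contravariant duality on both sides. We obtain the same statements for Weyl
filtrations, with an exact equivalence $\Theta$ taking $\Delta(\la)$ to
$\Delta(\la^{(l)})$. Splitting the regular modules of the algebras $\mathbf S(\pi)$
shows that the critical Weyl modules lie in a direct summand $\Rep_\cZ(v)_\Gamma$, and
the other Weyl modules in its complement.

For dominant $\la\in\Lambda$, let $\pi'$ and $\pi$ be the sets of dominant weights
$\le\la$ and $\le\la^{(l)}$. By the criterion recalled in \ref{weyl}, $\Theta$ matches
the finitely generated projective modules of $\mathbf S(\pi')$ with those of the
critical summand of $\mathbf S(\pi)$. As in the proof of Proposition \ref{Oequiv}, it
extends to Morita equivalences which are compatible as $\la$ grows. Take their union,
and then the sum over all $\Lambda$; the sets $\Lambda^{(l)}$ are disjoint. This proves
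(2) over $\cZ$. The modules $\nabla(\la)$ are characterized by their Ext groups with
the Weyl modules \cite[Proposition 4.19]{Ro}. Hence they are preserved, and so are
tilting modules.

In general, (1) makes $R$ a $\cZ$-algebra. An object of $\Rep_R(q)$ is an object of
$\Rep_\cZ(v)$ with an action of this algebra, and likewise for $q^l$. Since $\Theta$ is
$\cZ$-linear and commutes with $\otimes_\cZ R$, it induces the required equivalence.

(2) $\Rightarrow$ (1). Suppose that $d\nmid l$, that $l\nmid d$, and that
$\Phi_d(q^{2d_i})$ lies in a maximal ideal. By restricting $\Theta$ to the modules killed
by this ideal, we may assume that $R$ is a field and $\Phi_d(q^{2d_i})=0$. The functor
$\Theta$ takes the simple head $L(\mu)$ of $\Delta(\mu)$ to $L(\mu^{(l)})$. So the
highest weights of all composition factors of $\Delta(\la^{(l)})$ lie in
$\la^{(l)}-l\N I$.

Put $a=\lceil d/l\rceil$ and $\la=(a-1)\rho$, and let $n$ be the remainder of $la$ on
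division by $d$. Then $0<n<\min(d,l)$. If $w$ is the highest weight vector of
$\Delta(\la^{(l)})$, then $F_i^{(n)}w\ne0$ because $n\le la-1$. For $1\le t\le n$,
formula \eqref{EF} gives
\[
E_i^{(t)}F_i^{(n)}w=\begin{bmatrix}la-n+t-1\\t\end{bmatrix}_iF_i^{(n-t)}w .
\]
Since $d\mid la-n$ and $t<d$, this Gaussian binomial is divisible by
$\Phi_d(q^{2d_i})$. So $F_i^{(n)}w$ is singular, and $L(\la^{(l)}-n\alpha_i)$ is a
composition factor. As $l\nmid n$, this is a contradiction.
\end{proof}

\begin{corollary}\label{numbers}
Let $q$ be an admissible element of a field. For the simple modules $L$ and the
indecomposable tilting modules $T$ one has
\[
[\Delta_q(\la^{(l)}):L_q(\mu^{(l)})]=[\Delta_{q^l}(\la):L_{q^l}(\mu)],\qquad
(T_q(\la^{(l)}):\Delta_q(\mu^{(l)}))=(T_{q^l}(\la):\Delta_{q^l}(\mu)).
\]
No other simple modules occur in $\Delta_q(\la^{(l)})$, and no other Weyl modules occur
in $T_q(\la^{(l)})$. \qed
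\end{corollary}

\section{Connection to Hecke algebras}

\subsection{Tensor powers of minuscule modules}
Let $\omega$ be a minuscule weight. Let $V$ and $V'$ be the Weyl modules of highest
weight $\omega$ at $q$ and at $q^l$, where $q$ is admissible. They are tilting modules.
So is $\mathrm{St}=\Delta((l-1)\rho)$, which is the image of the trivial module under
$\Theta$. Let $\operatorname{pr}_j$ be the projection onto the summand of $\Rep_R(q)$
belonging to $\Gamma_j=(j\omega+\Z I)^{(l)}$. Define
\[
T_0=\mathrm{St},\qquad T_j=\operatorname{pr}_j(T_{j-1}\otimes V^{\otimes l}).
\]
Then $T_m$ is a direct summand of $\mathrm{St}\otimes V^{\otimes lm}$.

\begin{theorem}\label{minuscule}
If $R$ is local and $q$ is admissible, then $\Theta(V'^{\otimes m})\cong T_m$. Hence
there is an idempotent $\epsilon$ such that
\[
\End(V'^{\otimes m})\cong\epsilon\,\End(\mathrm{St}\otimes V^{\otimes lm})\,\epsilon .
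\]
\end{theorem}

\begin{proof}
Tilting modules with the same character are isomorphic over the residue field, and an
isomorphism lifts to $R$ by \ref{weyl}. So it suffices to compare characters. Let
$\chi(\la)$ be the Weyl character, defined for all $\la\in X$. The dilation commutes
with the dot action of $W$. Thus $\Gamma_j$ is stable under that action, and $\Theta$
takes $\chi(\la)$ to $\chi(\la^{(l)})$ for all $\la$.

Let $\la\in(j-1)\omega+\Z I$. By Brauer's formula,
\[
\chi(\la^{(l)})\ch V^{\otimes l}=\sum_\mu\operatorname{rank}(V^{\otimes l})_\mu\;\chi(\la^{(l)}+\mu).
\]
The projection $\operatorname{pr}_j$ retains the terms with $\mu=l\sigma$ and
$\sigma\in\omega+\Z I$. Such a $\sigma$ lies in the convex hull of $W\omega$, so it
lies in $W\omega$, since $\omega$ is minuscule. The extremal weight $l\sigma$ has
multiplicity one. The projection is therefore
$\sum_{\sigma\in W\omega}\chi((\la+\sigma)^{(l)})$, which is the image of
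$\chi(\la)\ch V'$ under $\Theta$. The theorem follows by induction on $m$.
\end{proof}

Let $V$ be the vector representation of $GL_k$, with $\rho=(k-1,\dots,1,0)$, or of
$Sp_{2k}$. Let $n_0$ be the size of the diagram $(l-1)\rho$, which is $(l-1)\binom k2$ or
$(l-1)\binom{k+1}2$ respectively. The Weyl factors of $V^{\otimes n_0}$ are labelled by
diagrams of size at most $n_0$, and $(l-1)\rho$ is the only one of them in $\Gamma_0$.
Hence $\operatorname{pr}_0V^{\otimes n_0}$ is a non-zero direct sum of copies of
$\mathrm{St}$. In both cases we may therefore replace
$\mathrm{St}\otimes V^{\otimes lm}$ by $V^{\otimes(n_0+lm)}$ in the theorem. The second
case gives a symplectic counterpart of the Goodman--Wenzl embedding.

\subsection{Big diamond elements}
We return to $GL_k$, and put $x=q^2$ and $n=n_0+lm$. Quantum Schur--Weyl duality
\cite{DPS} says that the Hecke algebra maps onto $\End(V^{\otimes n})$, so that
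$H_n^{(k)}(x)=\End(V^{\otimes n})$. This algebra commutes with base change.

Working over $\cZ$, choose an idempotent $\epsilon_0\in H_{n_0}^{(k)}(x)$ whose image is
one copy of $\mathrm{St}$. Let $z_j$ be the central idempotent of
$H^{(k)}_{n_0+jl}(x)$ given by $\operatorname{pr}_j$. Then
\[
\epsilon=\epsilon_0z_1\cdots z_m\in H_n^{(k)}(x)
\]
is an idempotent with image $T_m$.

As in \cite{GW}, let $e_j$ be $x$ minus the $j$-th standard generator of the Hecke
algebra. For $1\le i<m$, put $a=n_0+(i-1)l$. The $i$-th big diamond element is
\[
B_i=(e_{a+l}e_{a+l+1}\cdots e_{a+2l-1})(e_{a+l-1}\cdots e_{a+2l-2})\cdots(e_{a+1}\cdots e_{a+l}).
\]

\begin{theorem}\label{hecke}
Let $q$ be an admissible unit in a commutative ring $R$. Then the assignment
$e_i\mapsto x^{-\binom l2}\epsilon B_i\epsilon$ defines an isomorphism of $R$-algebras
\[
H_m^{(k)}(x^l)\xrightarrow{\ \sim\ }\epsilon\,H_n^{(k)}(x)\,\epsilon .
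\]
\end{theorem}

\begin{proof}
By base change we may take $R=\cZ$. Over $K$, the idempotent $z_0z_1\cdots z_m$ projects
onto the span of those tableaux which pass through $(l-1)\rho$ and then grow by adding
$l$ boxes at a time to a single row. Their skew parts are the $k$-special $l$-straight
tableaux of \cite[Section 3.1]{GW}, and correspond to the standard tableaux of size $m$
with at most $k$ rows. Goodman and Wenzl \cite[Sections 3.2, 3.3]{GW} show that the
matrix coefficients of $x^{-\binom l2}B_i$ between these skew tableaux are those of
$e_i$ in the orthogonal representation with parameter $x^l$. The $B_i$ commute with
$\epsilon_0$, which is a minimal idempotent under $z_0$. Hence the assignment defines an
injective homomorphism $\varphi$ over $K$. Both algebras are torsion free and
$\epsilon B_i\epsilon$ is integral, so $\varphi$ is defined over $\cZ$.

Localize at a maximal ideal of $\cZ$. By Theorem \ref{minuscule} the source and the
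target are then isomorphic algebras, so we may regard $\varphi$ as an injective
endomorphism of one of them. Over $K$ it is an automorphism of a semisimple algebra.
It therefore preserves the trace form of the regular representation, which is
non-degenerate. Hence $\det\varphi=\pm1$, and $\varphi$ is bijective.
\end{proof}

\subsection{Remarks}
1. Suppose that the root system is simply laced and that $R$ is a field. If $x=q^2$ has
infinite order, then $q$ is admissible. If $x$ has finite order $e$, then $q$ is
admissible in exactly the following cases: $l\mid e$; the characteristic is $0$ and
$e\mid l$; the characteristic is $p$ and $l=ep^j$ for some $j$. In Theorem \ref{hecke},
the generic case and the case $e=l$ in characteristic $0$ are those treated in
\cite{GW}. The case $x=1$, $l=p$ gives the embedding for symmetric groups expected in
\cite[Section 6.4]{GW}, with no bound on $\la_1-\la_k$.

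2. The formula $N\,\hat\otimes\,M=\Theta(N\otimes\Theta^{-1}M)$ defines an action of the
tensor category $\Rep_R(q^l)$ on the image of $\Theta$. When $q^2$ is a complex
primitive $l$-th root of unity, this action has the decomposition rule proposed in
\cite[Section 6.5]{GW}. In the cases where $M\mapsto\mathrm{St}\otimes M^{\mathrm{Fr}}$
is defined on $\Rep_R(q^l)$, it has the same effect on Weyl modules as $\Theta$. We have
not constructed an isomorphism between the two functors.

\end{document}
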